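\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{warning}[theorem]{Warning}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\Ram}{\mathrm{Ram}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}

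\begin{document}

\title{Ramified descent and the topological Hochschild homology of regular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the topological Hochschild homology of regular rings in terms of differential forms. If $A$ is regular and flat over $\Z$, and is either of dimension one or F-finite modulo every prime, then $\THH_\ast(A)$ is the trivial square-zero extension of $\Omega^\ast_A$ by the modules $\Sigma^{2k-1}\omega^\ast_A/k\Omega^\ast_A$ for $k\geq2$, up to an explicit twist by invertible modules. Here $\omega_A^\ast$ consists of the forms with poles bounded by the different. Without the finiteness hypothesis, the formula holds up to a filtration after base change to each completed local ring.

The method extends Berman's ramified descent from rings of integers to arbitrary maps of regular local rings, in any dimension and with any residue fields. After completion, we identify $\THH(R)\otimes_RA\to\THH(A)$ with an explicit map of differential graded algebras.
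\end{abstract}

\section{Introduction}
\subsection{THH of regular rings}
\noindent The ramification of a ring of integers $A$ in a number field is measured by its different $\mathfrak{D}$. Topological Hochschild homology records this ideal in every odd degree: Lindenstrauss--Madsen \cite{LM} showed that $\THH_{2k-1}(A)\cong\mathfrak{D}^{-1}/kA$.

Berman \cite{Berman} explained this formula as a failure of descent. For commutative ring spectra $S\to R\to A$, let $\Ram^S(A/R)$ be the fiber of $\THH^S(R)\otimes_RA\to\THH^S(A)$. It vanishes when $A/R$ is \'etale. His main theorem \cite[Theorem 7.5]{Berman} says that for an extension of $p$-adic rings of integers,
\begin{equation}\label{EqBerman}
\Ram^S(A/R)\simeq\THH^{S[z]}(A)\otimes_A\Omega^1_{A/R},
\end{equation}
where $z$ maps to a uniformizer.

Both results concern rings of dimension one with perfect residue fields. We will remove both restrictions. The following module takes the place of the inverse different.

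\begin{definition}\label{DefOmega}
Let $A$ be a regular (Noetherian) ring, flat over $\Z$, and write $\Omega^\ast=\Omega^\ast_{A/\Z}$. Let $\overline\Omega^\ast$ be its image in $\Omega^\ast\otimes\Q$. A prime $\fp$ of $A$ is \emph{vertical} if it has height one and contains a prime number. The \emph{different} $\fd_\fp\subseteq A_\fp$ is the annihilator of the torsion submodule of $\Omega^1_\fp$. Put
$$\omega^\ast=\{\eta\in\Omega^\ast\otimes\Q\mid\fd_\fp\eta\subseteq\overline\Omega^\ast_\fp\text{ for all vertical }\fp\},\qquad M_k=\omega^\ast/k\overline\Omega^\ast.$$
\end{definition}

\noindent Our first main result calculates the ring $\THH_\ast(A)$, with no completion. Recall that an $\F_p$-algebra is \emph{F-finite} if its Frobenius is a finite map.

\begin{theorem*}[\ref{ThmGlobal}]
Let $A$ be regular and flat over $\Z$. Suppose that $A/p$ is F-finite for every prime $p$, or that $\dim A\leq1$. There is an isomorphism of graded $\Omega^\ast$-algebras
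$$\THH_\ast(A)\cong\Omega^\ast\oplus\bigoplus_{k\geq2}\Sigma^{2k-1}\widetilde M_k,$$
where the right side is a trivial square-zero extension of $\Omega^\ast$.
\end{theorem*}

\noindent Here $\widetilde M_k$ is a twist of $M_k$ by explicit invertible modules on the singular loci of the fibers (Definition \ref{DefTwist}). The twist is trivial if $A$ is semilocal, or of dimension one, or cut out by one equation in a smooth $\Z$-algebra. In those cases,
$$\THH_m(A)\cong\Omega^m\oplus\omega^{m-3}/2\overline\Omega^{m-3}\oplus\omega^{m-5}/3\overline\Omega^{m-5}\oplus\cdots.$$
The theorem applies to every $\Z$-flat regular ring essentially of finite type over $\Z$, $\Z_p$ or $\Z_p[[x_1,\dots,x_n]]$, and to every Dedekind domain of characteristic zero. For a ring of integers, $\omega^\ast=\mathfrak{D}^{-1}$ and we recover \cite{LM}. For a smooth $\Z$-algebra, $\omega^\ast=\Omega^\ast$ and we recover $\THH_\ast(\Z)\otimes\Omega^\ast$, as in \cite{LL}.

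The finiteness hypothesis is only needed to split extensions and to globalize:

\begin{theorem*}[\ref{ThmAll}]
Let $A$ be any regular local ring, flat over $\Z$, with completion $C$. Then $\THH_\ast(A)\otimes_AC$ has a filtration, finite in each degree, whose associated graded is $(\Omega^\ast\oplus\bigoplus_{k\geq2}\Sigma^{2k-1}M_k)\otimes_AC$.
\end{theorem*}

\subsection{Ramified descent}
\noindent Behind these calculations is a formula for the descent map itself. Let $(A,\fm)$ be a complete regular local ring whose residue field is any field of characteristic $p$. By Cohen's theorem, $A=P/(\phi)$ with $P=W[[z_1,\dots,z_d]]$, where $W$ is a Cohen ring and the $z_i$ map to a regular system of parameters.

For any ring $R\to A$, form the derived tensor product $D_R=A\otimes_{R\otimes P}A$. The relation $\phi$ gives a class $\theta\in\pi_1D_R$. Let $D_R[u]$ be the associative $D_R$-algebra obtained by freely adjoining a variable of degree $2$ with $du=\theta$.

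\begin{theorem*}[\ref{ThmLocal}]
There is an equivalence of $\E_1$-algebras $\THH(R)\otimes_RA\simeq D_R[u]$, natural in $R$.

If $R$ is regular, then $V_R=\pi_1D_R$ is a flat $A$-module. After $\fm$-adic completion, $\THH(R)\otimes_RA\to\THH(A)$ is equivalent to the map of differential graded algebras
$$(\Lambda V_R[u],\ du=\theta)\longrightarrow(\Lambda V_A[u],\ du=\theta).$$
Here $\Lambda$ denotes the exterior algebra, $V_A=\Omega^1_P\otimes_PA$, and $\theta=d\phi$ in $V_A$.
\end{theorem*}

\noindent This determines $\Ram^\Sph(A/R)$ with no assumption of flatness, finiteness or separability on $A/R$. For rings of integers the completed modules have rank one, and taking the fiber gives (\ref{EqBerman}) for $S=\Sph$. We also answer the question about module structures in \cite[Warning 1.6]{Berman}; see Proposition \ref{PropWarning}.

Berman allows any base $S$. In that generality we prove the following, whose case $n=1$ contains (\ref{EqBerman}).

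\begin{theorem*}[\ref{ThmBase}]
Let $A/R$ be a complete intersection on generators $z_1,\dots,z_n$, with injective Jacobian matrix $J$. For every $S\to R$, the spectrum $\Ram^S(A/R)$ has a finite filtration with graded pieces
$$\Sigma^{i-1}\THH^{S[z_1,\dots,z_n]}(A)\otimes_A\operatorname{coker}(\Lambda^iJ),\qquad1\leq i\leq n.$$
\end{theorem*}

\noindent This covers every finite, generically separable extension of discrete valuation rings (DVRs). For these, the simpler formula (\ref{EqBerman}) fails for $S=R$ whenever $\Omega^1_{A/R}$ is not cyclic (Remark \ref{RmkSharp}).

\subsection{Previous work and questions}
\noindent Apart from \cite{Berman}, the closest work is that of Krause--Nikolaus \cite{KN}. For a complete DVR with perfect residue field, they use a descent spectral sequence to identify $\THH_\ast(A;\Z_p)$ with the homology of the rank one case of $\Lambda V[u]$. The idea of working over $\Sph[z]$ and $\Sph_W[[z]]$ comes from there and from \cite{BMS}. Relative B\"okstedt periodicity for complete regular local rings with perfect residue field appears in \cite{KN}, and Mao \cite{Mao} realizes these rings as Thom spectra. Our use of a free $\E_1$-algebra is modeled on the universal properties in those two papers. What we add is a model before taking homotopy groups, natural in $R$, which rules out higher differentials in all dimensions.

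Smooth algebras were treated by Hesselholt \cite{Hes} in characteristic $p$ and by Larsen--Lindenstrauss \cite{LL} over $\Z$. For local complete intersections, Morin \cite{Morin} filters the motivic graded pieces of THH by derived exterior powers of the cotangent complex with finite coefficients. Bhatt--Lurie \cite{BL} describe these graded pieces using the Sen operator. We know of no earlier closed formula for THH of regular rings with general singular fibers.

On the algebraic side, replacing powers of $u$ by divided powers gives the classical complex for the Hochschild homology of a hypersurface \cite{GG}. The invertible module in our twist is that of Kato--Saito \cite{KS}, and $\omega^\ast$ is an arithmetic analogue of Barlet's forms \cite{Barlet}.

\begin{warning}
The isomorphism in Theorem \ref{ThmGlobal} depends on choices. We do not claim that it is natural in $A$.
\end{warning}

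\noindent We have not settled the following.

\begin{question}
Does the filtration of Theorem \ref{ThmAll} always split? Is there a global formula for regular rings of dimension at least two whose fibers are not F-finite? Can $\widetilde M_k$ and $M_k$ actually differ?
\end{question}

\section{Commutative algebra}
\begin{notation}
Tensor products of rings, complexes and spectra are derived. Exterior powers of modules, and twists by invertible modules, are the ordinary ones. We write $L_A$ for the cotangent complex $L_{A/\Z}$. A hat denotes derived completion at an ideal which will be clear from context.
\end{notation}

\begin{lemma}\label{LemReg}
Let $R\to A\to\kappa$ be ring maps, with $R$ and $A$ regular and $\kappa$ a field. Then $H_i(L_R\otimes_R\kappa)=0$ for $i\geq2$, and the maps
$$H_1(L_R\otimes_R\kappa)\to H_1(L_A\otimes_A\kappa)\to H_1(L_\kappa)$$
are injective. The last group is zero in characteristic $0$, and is a line spanned by the class of $p$ in characteristic $p$.
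\end{lemma}

\begin{proof}
The maximal ideal of a regular local ring is generated by a regular sequence, and the cotangent complex of a field extension lives in degrees $0$ and $1$. Hence $H_i(L_{\kappa/R})=0$ for $i\geq2$, and likewise for $A$. Since $\kappa$ is separable over its prime field, $H_1(L_\kappa)$ is as stated and the higher groups vanish. Now use the transitivity sequences.
\end{proof}

\noindent Over a Noetherian ring, a connective complex is a flat module if and only if its fibers at all primes are discrete. Thus $L_A$ is flat for a regular $\Q$-algebra. It is also flat for $W[[z_1,\dots,z_d]]$, since this ring stays regular modulo $p$. If $A$ is regular and flat over $\Z$, then $L_A=\Omega^1_A$, because $H_1(L_A)$ embeds in a flat module and vanishes rationally.

Definition \ref{DefOmega} makes sense for any graded $A$-module $\Omega^\ast$, and we then write $M_k(\Omega^\ast)$. Put $Y=(\Omega^\ast\otimes\Q)/\overline\Omega^\ast$. Division by $k$ gives
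\begin{equation}\label{EqM}
M_k(\Omega^\ast)\cong\{y\in Y\mid k\fd_\fp y=0\text{ in }Y_\fp\text{ for all vertical }\fp\}.
\end{equation}
So $M_k$ depends only on $Y$ and on the torsion of $\Omega^1$, and it can be computed one prime $p$ at a time. In the next two lemmas, $A$ is a regular flat $\Z_{(p)}$-algebra.

\begin{lemma}\label{LemBC}
If $A\to C$ is a flat map of regular rings, then $M_k(\Omega^\ast\otimes_AC)\cong M_k(\Omega^\ast)\otimes_AC$.
\end{lemma}

\begin{proof}
There are finitely many vertical primes, and (\ref{EqM}) is the kernel of a map $Y\to\bigoplus Y_\fp$. Kernels commute with flat base change. Each vertical prime $\mathfrak{P}$ of $C$ lies over a vertical prime $\fp$, and $\fd_\mathfrak{P}=\fd_\fp C_\mathfrak{P}$. It remains to see that $Y_\fp\otimes_AC\to\bigoplus_{\mathfrak{P}|\fp}(Y\otimes_AC)_\mathfrak{P}$ is injective. Since $Y_\fp$ is a union of modules of finite length, we may replace it by $\kappa(\fp)$. The claim then holds because a principal divisor in a regular ring has no embedded primes.
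\end{proof}

\noindent For a flat module $V$, we regard $\Lambda V$ as a differential graded algebra (dga) with $V$ in degree $1$ and zero differential. Given a map $\theta:\cL\to V$ from an invertible module, let $\Lambda V[u]=\Lambda V\otimes\mathrm{Sym}\,\cL$, with $\cL$ in degree $2$ and differential $\theta$. Locally, $u$ is a generator of $\cL$, we write $\theta$ for its image, and $d(u^kx)=ku^{k-1}\theta\wedge x$.

\begin{lemma}\label{LemKoszul}
Let $0\to\cL\xrightarrow{\theta}V\to\Omega^1\to0$ be exact, with $\cL$ invertible and with $V$ and $\Omega^1[1/p]$ flat. Put $\Omega^\ast=\Lambda\Omega^1$. Then
$$H_\ast(\Lambda V[u])\cong\Omega^\ast\oplus\bigoplus_{k\geq2}\Sigma^{2k-1}\cL^k\otimes M_k(\Omega^\ast),$$
a trivial square-zero extension. The cycle $u^{k-1}\theta\wedge\eta$ corresponds to $u^k\otimes\eta$.
\end{lemma}

\begin{proof}
The last sentence makes the isomorphism canonical, so we may assume $\cL=A$. Let $B^j\subseteq Z^j\subseteq\Lambda^jV$ be the image and kernel of $\theta\wedge-$. Note $Z^0=0$. We claim that $\theta\wedge-$ identifies $\overline\Omega^j$ with $B^{j+1}$ and $\omega^j$ with $Z^{j+1}$.

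If $0\to K\to V\to V'\to0$ is an exact sequence of flat modules and $K$ has rank one, then
\begin{equation}\label{EqWedge}
0\to K\otimes\Lambda^jV'\to\Lambda^{j+1}V\to\Lambda^{j+1}V'\to0
\end{equation}
is exact. Applying this after inverting $p$ gives $\Omega^j[1/p]\cong Z^{j+1}[1/p]$, and $\overline\Omega^j$ corresponds to $B^{j+1}$.

Since $A$ is normal and $\Lambda V$ is flat, an element of $\Lambda V[1/p]$ lies in $\Lambda V$ if and only if it does so at every vertical $\fp$. Let $K\subseteq V_\fp$ be the preimage of the torsion of $\Omega^1_\fp$. Then $K=\fd_\fp^{-1}\theta$, which we read as the whole fraction field times $\theta$ if $\fd_\fp=0$. The quotient $\overline\Omega^1_\fp$ is flat. By (\ref{EqWedge}), $\theta\wedge\eta$ is integral at $\fp$ exactly when $\fd_\fp\eta\subseteq\overline\Omega^j_\fp$. This proves the claim.

The homology in $u$-degree $0$ is $\Lambda V/\theta=\Omega^\ast$. In $u$-degree $k-1\geq1$ it is $u^{k-1}Z^\ast/kB^\ast$, because $\Lambda V$ is torsion-free. Finally $Z^\ast\wedge Z^\ast=0$, since this holds after inverting $p$.
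\end{proof}

\begin{lemma}\label{LemJac}
Let $A$ be regular, $p$-complete and flat over $\Z$, and let $\widehat L$ be the $p$-completion of $L_A$.
\begin{enumerate}
\item Suppose $A/p$ is F-finite. Then $\widehat L$ is the cofiber of an injection $U\to V$ of finite projective modules. If $\fj$ is the annihilator of $\mathrm{Ext}^1_A(\widehat L,A)$, then this Ext group is an invertible $A/\fj$-module, and $\fj$ contains a power of $p$. The map $U\to V$ splits at each prime not containing $\fj$.
\item Suppose $A=P/(\phi)$ is a DVR, with $P=W[[z]]$. Then the completion of $\Omega^1_P\otimes_PA$ has the form $Ae\oplus V'$, where $V'$ is the completion of a free module and $d\phi=\delta e$ with $\delta\neq0$. Thus $\widehat L\simeq A/\delta\oplus V'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An F-finite Noetherian ring is a quotient of an F-finite regular ring \cite[Remark 13.6]{Gabber}. So $L_{(A/p)/\F_p}$ has finitely generated homology groups, and hence so does $\widehat L$. By Lemma \ref{LemReg}, $\widehat L$ is perfect of amplitude $[0,1]$, and it is locally of the form $A\xrightarrow{\theta}A^d$. Locally the Ext group is $A/(\theta_1,\dots,\theta_d)$.

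Everything follows once we show that $H_1(\widehat L\otimes\kappa(\mathfrak{q}))=0$ for each prime $\mathfrak{q}\not\ni p$. Forming $\widehat L$ commutes with completion at a maximal ideal, as one checks on the residue field. So we may assume that $A$ is complete local. The domain $B=A/\mathfrak{q}$ is finite over some $B_0=W[[x_1,\dots,x_r]]$. There are fiber sequences
$$\widehat L\otimes_AB\to\widehat L_B\to L_{B/A},\qquad\widehat L_{B_0}\otimes_{B_0}B\to\widehat L_B\to L_{B/B_0}.$$
Tensor them with $\kappa(\mathfrak{q})$. Since $\widehat L_{B_0}$ is finite free and $B/B_0$ is generically \'etale, $\widehat L_B\otimes\kappa(\mathfrak{q})$ is discrete. Since $A$ is regular, $H_2(L_{B/A}\otimes\kappa(\mathfrak{q}))=0$. The claim follows.

(2) The completion of a flat module over a complete Noetherian local ring is the completion of a free module. The series $\phi$ is a unit times an Eisenstein polynomial, so $\partial\phi/\partial z\neq0$ in $A$. Hence $d\phi\neq0$. Write $d\phi=\delta e$ where some coordinate of $e$ is a unit.
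\end{proof}

\begin{lemma}\label{LemSquare}
Let $A$ be a regular flat $\Z_{(p)}$-algebra with $A/p$ F-finite or Artinian. Let $\widehat\Omega^j$ be $\pi_0$ of the $p$-completion of the derived exterior power $L\Lambda^jL_A$. The sequence
$$0\to\Omega^j\to\widehat\Omega^j\oplus\Omega^j[1/p]\to\widehat\Omega^j[1/p]\to0$$
is exact, and $M_k(\Omega^\ast)\cong M_k(\widehat\Omega^\ast)$.
\end{lemma}

\begin{proof}
Let $X=L\Lambda^jL_A$. Its $p$-completion depends only on $\widehat A$. By Lemma \ref{LemJac}, $\widehat X[1/p]$ is discrete. The exact sequence is therefore $\pi_0$ of the fiber sequence $X\to\widehat X\oplus X[1/p]\to\widehat X[1/p]$. It shows that $\Omega^\ast$ and $\widehat\Omega^\ast$ have the same torsion and the same module $Y$. Now apply (\ref{EqM}).
\end{proof}

\noindent Suppose $A/p$ is F-finite. Let $\fj_p$ be the ideal of Lemma \ref{LemJac} for the $p$-completion $\widehat A$, and let $\cL_p$ be the inverse of the invertible $\widehat A/\fj_p$-module $\mathrm{Ext}^1_{\widehat A}(\widehat L,\widehat A)$. If $p\nmid k$, the $p$-primary part $(M_k)_{(p)}$ is locally the Koszul homology $Z^\ast/B^\ast$ of $\theta$, so it is killed by $\fj_p$.

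\begin{definition}\label{DefTwist}
If $A/p$ is F-finite for all $p$, put
$$\widetilde M_k=\bigoplus_{p\mid k}(M_k)_{(p)}\ \oplus\ \bigoplus_{p\nmid k}\cL_p^k\otimes_{\widehat A/\fj_p}(M_k)_{(p)}.$$
If $\dim A\leq1$, put $\widetilde M_k=M_k$.
\end{definition}

\noindent The module $\cL_p$ is trivial if $\widehat A/\fj_p$ is semilocal, so the two cases are consistent. It is also trivial if $A$ is cut out by one equation in a smooth $\Z$-algebra, since the Ext group is then cyclic.

\section{Topological Hochschild homology}
\noindent Our only input from homotopy theory is B\"okstedt's calculation \cite{Bok}. It says that $\THH_\ast(\F_p)$ is polynomial on a class of degree $2$. It also says that in positive degrees $\THH_\ast(\Z)$ consists of the groups $\THH_{2k-1}(\Z)=\Z/k$; we choose generators $\lambda_k$.

Given commutative ring spectra $R\to A\leftarrow S'$ under $S$, write
$$T_R=\THH^S(R)\otimes_RA,\qquad D_R=A\otimes_{R\otimes_SS'}A.$$
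We view $D_R$ as an $A$-algebra through the left factor. The next lemma refines the inner base change formula of \cite{Berman}.

\begin{lemma}\label{LemPushout}
There is a map $D_R\to T_R$ of commutative $A$-algebras, natural in $R$, $S'$ and $A$. It induces equivalences
$$D_{R'}\otimes_{D_R}T_R\simeq T_{R'}\quad\text{for }R\to R'\to A,\qquad A\otimes_{D_R}T_R\simeq\THH^{S'}(A).$$
\end{lemma}

\begin{proof}
Let $A^e=A\otimes_SA$. Commuting pushouts gives
$$D_R\simeq(A\otimes_RA)\otimes_{A^e}(A\otimes_{S'}A),\qquad T_R\simeq(A\otimes_RA)\otimes_{A^e}A.$$
Hence $T_R\simeq D_R\otimes_{A\otimes_{S'}A}A$, naturally in all the variables. Both equivalences follow.
\end{proof}

\noindent For the rest of this section $S=\Sph$, so $T_\Z=\THH(\Z)\otimes_\Z A$. We use two standard facts about animated (simplicial commutative) rings.

First, for flat $V$, the dga $\Lambda V$ is the underlying $\E_\infty$-algebra of the free animated $A$-algebra on $\Sigma V$, naturally in $V$. Indeed, that algebra is the bar construction on $\mathrm{Sym}\,V$, and $v\mapsto[v]$ is a quasi-isomorphism from $\Lambda V$ for the shuffle product.

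Second, let $D$ be an animated $A$-algebra with $\pi_0D=A$, and call $L_{D/A}\otimes_DA$ its \emph{indecomposables}. A map of such algebras is an equivalence if it is one on indecomposables. If the indecomposables are $\Sigma V$ with $V$ flat, then $\pi_\ast D=\Lambda V$. Both statements follow from Quillen's fundamental spectral sequence \cite{Quillen}.

Let $\cL$ be invertible. Since its tensor algebra is $\mathrm{Sym}\,\cL$, the dga $\Lambda\cL[u]$ is the $\E_1$-algebra over $\Lambda\cL$ obtained by freely killing $\cL\subseteq\pi_1$. For a commutative $\Lambda\cL$-algebra $D$, we set $D[u]=D\otimes_{\Lambda\cL}\Lambda\cL[u]$. This agrees with our earlier notation when $D=\Lambda V$.

\begin{lemma}\label{LemRecog}
Let $X$ be a connective $\E_1$-algebra over $\Lambda\cL$ with $\tau_{\leq2}X=A$. There is a map $\Lambda\cL[u]\to X$ of such algebras, unique up to homotopy. If $\cL=A$ and $\pi_\ast(A\otimes_{\Lambda\cL}X)$ is a polynomial $A$-algebra on a class of degree $2$, then this map is an equivalence.
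\end{lemma}

\begin{proof}
Such a map is a nullhomotopy of $\Sigma\cL\to X$. One exists, uniquely up to homotopy, because $\pi_1X=\pi_2X=0$. Its cofiber is $3$-connective. So the base change $A[u]\to A\otimes_{\Lambda\cL}X$ is surjective on $\pi_2$, and under the last hypothesis it is an equivalence. A connective $\Lambda\cL$-module with zero base change to $A$ is zero.
\end{proof}

\noindent In particular, a map $\Lambda\cL\to T_\Z$ extends uniquely to $\Lambda\cL[u]\to T_\Z$. Call it \emph{distinguished} if the extension is an equivalence. Over a Noetherian ring, both sides have finitely generated homotopy groups. By Nakayama's lemma, the property can then be checked at the residue fields of maximal ideals.

\begin{lemma}\label{LemBok}
Let $\kappa$ be a field of characteristic $p$, let $S'\to\kappa$ be a map with $P=\Z\otimes S'$ discrete, and let $\theta\in\pi_1(\kappa\otimes_P\kappa)$ be a nonzero scalar times the class of $p$. Then $\Lambda(\theta)\to\kappa\otimes_P\kappa\to\THH(\Z)\otimes\kappa$ is distinguished.
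\end{lemma}

\begin{proof}
We may rescale $\theta$ to be the class of $p$. By naturality, the map is then a base change of the one for $\kappa=\F_p$ and $S'=\Sph$. In that case $D_\Z=\F_p\otimes_\Z\F_p=\Lambda(\theta)$, and $\F_p\otimes_{D_\Z}T_\Z\simeq\THH(\F_p)$ by Lemma \ref{LemPushout}. Apply Lemma \ref{LemRecog}.
\end{proof}

\begin{definition}
A \emph{cover} of a regular ring $A$ is a map $S'\to A$ from a connective commutative ring spectrum such that $P=\Z\otimes S'$ is a discrete flat $\Z$-algebra, $L_P$ is flat, and $P\to A$ is surjective.
\end{definition}

\begin{example}\label{ExCover}
(a) Every $A$ has the cover $\Sph[z_a:a\in A]$.

(b) Let $A=W[[z_1,\dots,z_d]]/(\phi)$ be complete local, with residue field $\kappa$ of characteristic $p$. A $p$-basis gives a relatively perfect map $\F_p[t]\to\kappa$. By \cite[Theorem 5.2.5]{Ell}, it lifts to a connective $p$-complete commutative $\Sph[t]$-algebra $\Sph_W$ with $\F_p\otimes\Sph_W\simeq\kappa$. Since $\Z$ is a spectrum of finite type, $\Z\otimes\Sph_W$ is $p$-complete, so it is the Cohen ring $W$. For the same reason, $S'=\Sph_W[[z_1,\dots,z_d]]$ has $\Z\otimes S'=W[[z_1,\dots,z_d]]$. Thus $S'$ is a cover of $A$.
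\end{example}

\noindent Fix a cover. For a ring $R\to A$, the spectrum $D_R=A\otimes_{R\otimes P}A$ is an animated $A$-algebra with $\pi_0=A$. Its indecomposables are $L_{A/R\otimes P}$, which we write as $\Sigma N_R$. Transitivity gives a natural fiber sequence
\begin{equation}\label{EqN}
N_\Z\to N_R\to L_R\otimes_RA.
\end{equation}
For $R=A$ we have $N_A=\Omega^1_P\otimes_PA$, and (\ref{EqN}) is the conormal sequence of $P\to A$. The map $\Lambda N_A=\pi_\ast D_A\to\THH_\ast(A)$ kills $N_\Z$. It induces the usual map $\Omega^\ast_A\to\THH_\ast(A)$, which is bijective in degrees at most one.

\begin{lemma}\label{LemFlat}
If $R$ and $A$ are regular, then $N_R$ is flat and $\pi_\ast D_R=\Lambda N_R$.
\end{lemma}

\begin{proof}
For each residue field $\kappa$ of $A$, the complex $\Sigma N_R\otimes\kappa$ is the cofiber of $(L_R\otimes\kappa)\oplus(L_P\otimes\kappa)\to L_A\otimes\kappa$. By Lemma \ref{LemReg} and flatness of $L_P$, it has no homology above degree $1$. It has none in degree $0$, since $P\to A$ is surjective.
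\end{proof}

\noindent Suppose now that $A$ is complete with respect to an ideal $\fa$. Call a module \emph{pro-projective} if it is a summand of the completion of a free module. Such a module $V$ is flat. For complete $X$, homotopy classes of maps $\Sigma V\to X$ are the same as homomorphisms $V\to\pi_1X$. Note that $T_\Z$ is already complete.

\begin{proposition}\label{PropModel}
Let $\Z=R_0\to\cdots\to R_n\to A$ be regular rings. Let $V_0\to\cdots\to V_n$ be pro-projective modules with compatible maps $V_i\to\widehat N_{R_i}$. Suppose these induce equivalences $\mathrm{cofib}(V_0\to V_i)\simeq(L_{R_i}\otimes_{R_i}A)^\wedge$. Then there are compatible maps of animated algebras $\Lambda V_i\to\widehat D_{R_i}$, which induce equivalences
$$(\Lambda V_i\otimes_{\Lambda V_0}T_\Z)^\wedge\simeq\widehat T_{R_i}.$$
\end{proposition}

\begin{proof}
We have $\pi_1\widehat D_{R_i}=\widehat N_{R_i}$, so we can realize the given maps by $\Sigma V_i\to\widehat D_{R_i}$. Each resulting square commutes up to homotopy. Choosing one homotopy per square gives a map of sequences of modules, and hence a map of sequences of animated algebras.

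Consider $\Lambda V_i\otimes_{\Lambda V_0}\widehat D_\Z\to\widehat D_{R_i}$ after base change to $A/\fa$. The indecomposables of $\Lambda V_0$, $\Lambda V_i$, $\widehat D_\Z$ and $\widehat D_{R_i}$ are then concentrated in degree one. So the square they form is determined by its effect on $\pi_1$, and it is a pushout by hypothesis and (\ref{EqN}). The map is therefore an equivalence modulo $\fa$, hence after completion. Now tensor with $T_\Z$ over $\widehat D_\Z$ and use Lemma \ref{LemPushout}.
\end{proof}

\section{Ramified descent over an arbitrary base}
\begin{theorem}\label{ThmBase}
Let $R$ be a ring and $S\to R$ any map of commutative ring spectra. Let $A=B/(f_1,\dots,f_c)$, where $B$ is a localization of $R[z_1,\dots,z_n]$ and the $f_j$ form a regular sequence. Suppose that the Jacobian matrix $J:A^c\to A^n$ is injective. Then $\Ram^S(A/R)$ has a finite filtration by $\THH^S(R)\otimes_RA$-modules, with graded pieces
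$$\Sigma^{i-1}\THH^{S[z_1,\dots,z_n]}(A)\otimes_A\operatorname{coker}(\Lambda^iJ),\qquad1\leq i\leq n.$$
\end{theorem}

\begin{proof}
Take $S'=S[z_1,\dots,z_n]$. Then $D_R=A\otimes_BA$ and $D_A=A\otimes_{A[z]}A$ have homotopy rings $\Lambda(A^c)$ and $\Lambda(A^n)$. The map between them is $J$ in degree one, so it is $\Lambda^iJ$ in degree $i$. Exterior powers of an injection of finite free modules are injective. Thus the fiber $F$ of $D_R\to D_A$ has $\pi_{i-1}F=\operatorname{coker}(\Lambda^iJ)$.

By Lemma \ref{LemPushout}, $\Ram^S(A/R)\simeq F\otimes_{D_R}T_R$. Give the $D_R$-module $F$ its Postnikov filtration. On each layer $Q$, the ring $D_R$ acts through $\pi_0D_R=A$. Hence $Q\otimes_{D_R}T_R\simeq Q\otimes_A\THH^{S'}(A)$, again by Lemma \ref{LemPushout}.
\end{proof}

\noindent When $n=1$, the only piece involves $\operatorname{coker}J=\Omega^1_{A/R}$. So (\ref{EqBerman}) holds, without completion, for every monogenic extension $R[z]/(f)$ in which $f$ and $f'$ form a regular sequence. An extension of $p$-adic rings of integers is of this form, with $z$ a uniformizer, over its maximal unramified subextension. Passing to that subextension changes neither side, by \'etale descent \cite{Mathew}. This recovers \cite[Theorem 7.5]{Berman}.

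\begin{remark}\label{RmkSharp}
Let $A/R$ be a finite, generically separable extension of DVRs. Theorem \ref{ThmBase} applies, because a surjection of regular local rings has kernel generated by a regular sequence. Let $\kappa$ be the residue field of $A$, and suppose $\Omega^1_{A/R}$ needs $r\geq2$ generators. Then (\ref{EqBerman}) is false for $S=R$, whatever the image of $z$.

Indeed, $L_{A/R}\otimes\kappa$ has dimension $r$ in degrees $0$ and $1$. By the Hochschild--Kostant--Rosenberg filtration, $\pi_1(\Ram^R(A/R)\otimes_A\kappa)$ has dimension $r+\binom r2$. The corresponding group for the right side of (\ref{EqBerman}) has dimension $r+rr'$, where $r'\geq r-1$ is the number of generators of $\Omega^1_{A/R[z]}$.
\end{remark}

\section{Ramified descent for regular rings}
\noindent In this section $S=\Sph$. Let $(A,\fm,\kappa)$ be a complete regular local ring of residue characteristic $p$. Write $A=P/(\phi)$ as in the introduction, and use the cover of Example \ref{ExCover}(b). Then $N_\Z$ is free on the class $\theta$ of $\phi$, and $D_\Z\simeq\Lambda(\theta)$. We write $V_R$ for $\pi_1D_R$.

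\begin{theorem}\label{ThmLocal}
\begin{enumerate}
\item For rings $R\to A$, there is an equivalence of $\E_1$-algebras $\THH(R)\otimes_RA\simeq D_R[u]$, natural in $R$.
\item If $R$ is regular, then $V_R$ is flat and $A\xrightarrow{\theta}V_R\to L_R\otimes_RA$ is a fiber sequence. The $\fm$-adic completion of $\THH(R)\otimes_RA\to\THH(A)$ is equivalent, as a map of $\E_1$-algebras over $A$, to the completion of $\Lambda V_R[u]\to\Lambda V_A[u]$.
\end{enumerate}
\end{theorem}

\begin{proof}
We claim that $\Lambda(\theta)\simeq D_\Z\to T_\Z$ is distinguished. It suffices to check this over $\kappa$. The map $S'\to\kappa$ factors through the map $S'\to\Sph_W$ sending each $z_i$ to $0$. By naturality, we may replace $\theta$ by the class of $\phi(0)$ in $\pi_1(\kappa\otimes_W\kappa)$. Since $P/(\phi,z_1,\dots,z_d)=\kappa$, the element $\phi(0)$ is $p$ times a unit. The claim follows from Lemma \ref{LemBok}.

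Therefore $T_R\simeq D_R\otimes_{D_\Z}T_\Z\simeq D_R[u]$ by Lemma \ref{LemPushout}, proving (1).

If $R$ is regular, then $V_R=N_R$ is flat by Lemma \ref{LemFlat}, and the fiber sequence is (\ref{EqN}). The completions of $V_R$ and $V_A$ are pro-projective. Apply Proposition \ref{PropModel} to $\Z\to R\to A$ and $A\theta\to\widehat V_R\to\widehat V_A$, and substitute $T_\Z\simeq\Lambda(\theta)[u]$.
\end{proof}

\begin{remark}
Completeness of $A$ is no restriction in (2). If $A_0$ is a regular local ring with completion $A$, then $L_{A/A_0}\otimes\kappa=0$, so $\widehat V_{A_0}\cong\widehat V_A$. Thus $\THH(A_0)$ and $\THH(A)$ have the same $\fm$-adic completion.
\end{remark}

\begin{corollary}\label{CorRam}
For any ring $R\to A$, we have $\Ram^\Sph(A/R)\simeq\mathrm{fib}(D_R\to D_A)[u]$. If $R$ is regular and $\widehat V_R\to\widehat V_A$ is an injection of modules of finite rank, then
$$\Sigma\Ram^\Sph(A/R)^\wedge\simeq\big((\Lambda\widehat V_A/\Lambda\widehat V_R)[u],\ d(u^kx)=ku^{k-1}\theta\wedge x\big).$$
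\end{corollary}

\noindent The cofiber of $V_R\to V_A$ is $L_{A/R}$. For an extension of $p$-adic rings of integers, both completed modules have rank one. The quotient in Corollary \ref{CorRam} is then $\Sigma\Omega^1_{A/R}$, and the differential vanishes. This is why the answer (\ref{EqBerman}) is $2$-periodic.

For such an $A$, the module structure in (\ref{EqBerman}) with $R=\Z_p$ comes from the map $\THH(\Z)\otimes A\to\THH^{\Sph[z]}(A)^\wedge_p$. Berman asks whether it is the one given by the map $\Omega S^3\langle3\rangle\to\Omega S^3$. It is, for a suitable choice of identifications depending on the uniformizer.

\begin{proposition}\label{PropWarning}
Let $A$ be a $p$-adic ring of integers. As a map of $\E_1$-algebras over $A$, the map $\THH(\Z)\otimes A\to\THH^{\Sph[z]}(A)^\wedge_p$ is equivalent to $A[\Omega S^3\langle3\rangle]\to A[\Omega S^3]$.
\end{proposition}

\begin{proof}
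We have $\THH^{\Sph[z]}(A)^\wedge_p\simeq\THH^{\Sph_W[[z]]}(A)$ by \cite[Section 3]{KN}. So the first map is $T_\Z\to A\otimes_{\Lambda(\theta)}T_\Z$, where $T_\Z\simeq\Lambda(\theta)[u]$.

The fibration $S^1\to\Omega S^3\langle3\rangle\to\Omega S^3$ is one of double loop spaces. So $X=A[\Omega S^3\langle3\rangle]$ is an $\E_1$-algebra over $A[S^1]\simeq\Lambda(\theta)$, and the second map is $X\to A\otimes_{\Lambda(\theta)}X$. The space $\Omega S^3\langle3\rangle$ is $2$-connected and $H_\ast(\Omega S^3;A)$ is polynomial. Hence $X\simeq\Lambda(\theta)[u]$ by Lemma \ref{LemRecog}.
\end{proof}

\section{THH of regular rings}
\begin{theorem}\label{ThmAll}
Let $A$ be any regular local ring, flat over $\Z$, with completion $C$. Then $\THH_\ast(A)\otimes_AC$ has a filtration, finite in each degree, whose associated graded is $(\Omega^\ast\oplus\bigoplus_{k\geq2}\Sigma^{2k-1}M_k)\otimes_AC$.
\end{theorem}

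\begin{proof}
If $A$ contains $\Q$, then $L_A$ is flat and this is the Hochschild--Kostant--Rosenberg theorem. Otherwise apply Theorem \ref{ThmLocal} to $A\to C$. We get $\THH(A)\otimes_AC\simeq D[u]$, where $\pi_\ast D=\Lambda V$, the module $V$ is flat, and $0\to C\xrightarrow{\theta}V\to\Omega^1_A\otimes_AC\to0$ is exact. Filter $D[u]$ by degree in $u$. The resulting spectral sequence has $E^1=\Lambda V[u]$.

By Lazard's theorem, $V$ is a filtered colimit of finite free modules $V_\alpha$ carrying compatible lifts of $\theta$. For each $\alpha$, choose a map $\Lambda V_\alpha\to D$ under $\Lambda(\theta)$ which realizes $V_\alpha\to V$. The spectral sequence of the dga $\Lambda V_\alpha[u]$ has $d^1u=\theta$ and no higher differentials. Every element of $E^1$ comes from some $\alpha$, so $d^1$ is the differential of $\Lambda V[u]$. Every $d^1$-cycle comes from a cycle for some $\alpha$, so it is a permanent cycle. Hence $E^\infty=H_\ast(\Lambda V[u])$, and Lemmas \ref{LemKoszul} and \ref{LemBC} finish the proof.
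\end{proof}

\begin{theorem}\label{ThmGlobal}
Let $A$ be regular and flat over $\Z$. Suppose that $A/p$ is F-finite for every prime $p$, or that $\dim A\leq1$. There is an isomorphism of graded $\Omega^\ast$-algebras
$$\THH_\ast(A)\cong\Omega^\ast\oplus\bigoplus_{k\geq2}\Sigma^{2k-1}\widetilde M_k,$$
where the right side is a trivial square-zero extension. It takes $\lambda_k$ to the class of $1$ in $\bigoplus_{p\mid k}(M_k)_{(p)}$.
\end{theorem}

\noindent We first prove the $p$-complete version. The idea is to use the dga $\Lambda V[u]$ near the singular locus of the special fiber, to use $\THH(\Z)\otimes\Omega^\ast$ away from it, and to glue.

\begin{proposition}\label{PropComplete}
Let $A$ be regular, $p$-complete and flat over $\Z$, with $A/p$ F-finite or Artinian. Then the conclusion of Theorem \ref{ThmGlobal} holds for $\widehat T=\THH(A)^\wedge_p$, with $\widehat\Omega^\ast$ in place of $\Omega^\ast$.
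\end{proposition}

\begin{proof}
If $A/p$ is Artinian, then $A$ is a finite product of complete DVRs, and we may assume it is one. By Theorem \ref{ThmLocal} and Lemma \ref{LemJac}(2),
$$\widehat T\simeq(\Lambda(e)[u],\ du=\delta e)\otimes_A(\Lambda V')^\wedge.$$
Its homology is $\widehat\Omega^\ast$ in $u$-degree zero. In $u$-degree $k-1$ it is $u^{k-1}e\cdot(\Lambda V')^\wedge/k\delta$, which is $\Sigma^{2k-1}M_k(\widehat\Omega^\ast)$. Products of the latter classes vanish. The class $\lambda_k$ is a unit times $u^{k-1}\theta$, since both generate $\pi_{2k-1}T_\Z$, and we rescale by that unit.

Now suppose $A/p$ is F-finite. Use the cover of Example \ref{ExCover}(a), and take $U\to V$ and $\fj$ from Lemma \ref{LemJac}(1). Lift $V\to\widehat L$ to $\widehat N_A$ and take fibers to get $U\to\widehat N_\Z$. Proposition \ref{PropModel} gives
\begin{equation}\label{EqGlobal}
\widehat T\simeq\Lambda V\otimes_{\Lambda U}T_\Z.
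\end{equation}
No completion is needed on the right, since its homotopy groups are finitely generated. Here $\widehat\Omega^\ast=\Lambda(V/U)$. Put
$$G=\widehat\Omega^\ast\oplus\bigoplus_{k\geq2}\Sigma^{2k-1}\widehat\Omega^\ast/k,\qquad G'=\widehat\Omega^\ast\oplus\bigoplus_{k\geq2}\Sigma^{2k-1}\widetilde M_k.$$
Multiplication by the classes $\lambda_k$ gives a ring map $G\to\pi_\ast\widehat T$. There is also an evident map $G\to G'$; note that the $k$th summand of $G$ is zero unless $p\mid k$.

\emph{Away from $\fj$.} At a prime not containing $\fj$, we have $V\cong U\oplus\widehat\Omega^1$. Then (\ref{EqGlobal}) becomes $\widehat\Omega^\ast\otimes T_\Z$, and $\omega^\ast=\widehat\Omega^\ast$. So both maps out of $G$ are isomorphisms at this prime.

\emph{Along $\fj$.} Let $C$ be the $\fj$-adic completion of $A$, which is regular and flat over $A$. Modulo $\fj$, the map $U\to V$ is locally the sum of an isomorphism and a zero map out of a line. Since $\mathrm{Spec}\,A/\fj$ is affine, it has such a decomposition globally, and the line is $\cL_p$. Finite projective modules and their splittings lift from $A/\fj$ to $C$. We obtain
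$$(U\to V)\otimes_AC\cong(\cL\xrightarrow{\theta}V')\oplus(Q\xrightarrow{=}Q),$$
where $\cL$ is an invertible lift of $\cL_p$ and $\theta\equiv0$ modulo $\fj$. Cancelling $Q$ in (\ref{EqGlobal}) gives
$$\widehat T\otimes_AC\simeq\Lambda V'\otimes_{\Lambda\cL}(T_\Z\otimes_AC).$$

Every maximal ideal of $C$ contains $\fj$. At its residue field $\kappa$, we therefore have $\cL\otimes\kappa=H_1(L_A\otimes\kappa)$. By Lemma \ref{LemReg}, this line maps isomorphically to $H_1(L_\kappa)$. So a generator maps to a nonzero multiple of the class of $p$ in $\pi_1(\kappa\otimes_P\kappa)$. By Lemma \ref{LemBok}, $\Lambda\cL\to T_\Z\otimes_AC$ is distinguished. Hence the map $T_\Z\otimes_AC\to\widehat T\otimes_AC$ is $\Lambda\cL[u]\to\Lambda V'[u]$. By Lemmas \ref{LemKoszul} and \ref{LemBC},
$$\pi_\ast\widehat T\otimes_AC\cong(\widehat\Omega^\ast\otimes_AC)\oplus\bigoplus_{k\geq2}\Sigma^{2k-1}\cL^k\otimes_AM_k(\widehat\Omega^\ast).$$

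If $p\nmid k$, the $k$th summand is $\widetilde M_k\otimes_AC$, because $\fj$ kills $M_k$. If $p\mid k$, then $\lambda_k$ generates $\pi_{2k-1}(\Lambda\cL[u])=\cL^k/k$. Since $p$ lies in the Jacobson radical of $C$, any lift of $\lambda_k$ trivializes $\cL^k$. This identifies the $k$th summand with $M_k\otimes_AC$, taking $\lambda_k$ to $1$. We have constructed a ring isomorphism $G'\otimes_AC\cong\pi_\ast\widehat T\otimes_AC$ under $G\otimes_AC$.

\emph{Gluing.} Let $\mathcal{U}$ be the complement of $V(\fj)$. By formal gluing \cite[Tag 05E5]{Stacks}, a map of $A$-modules is the same as a map over $C$ and a map over $\mathcal{U}$ which agree over $\mathcal{U}\times_A\mathrm{Spec}\,C$. Our two isomorphisms agree there, because both are under $G$. They glue to an isomorphism $G'\cong\pi_\ast\widehat T$ under $G$. It is multiplicative because it is so over $C$ and over $\mathcal{U}$.
\end{proof}

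\begin{proof}[Proof of Theorem \ref{ThmGlobal}]
Suppose first that $A$ is a $\Z_{(p)}$-algebra, and let $T=\THH(A)$. Its $p$-completion $\widehat T$ depends only on $\widehat A$, so it is computed by Proposition \ref{PropComplete}. In particular $\pi_\ast\widehat T[1/p]=\widehat\Omega^\ast[1/p]$. We also have $\pi_\ast T[1/p]=\Omega^\ast[1/p]$, by the Hochschild--Kostant--Rosenberg theorem.

Consider the fiber sequence $T\to\widehat T\oplus T[1/p]\to\widehat T[1/p]$. By Lemma \ref{LemSquare}, the second map is surjective on homotopy groups. So $\pi_\ast T$ is the fiber product of rings
$$\Big(\widehat\Omega^\ast\oplus\bigoplus_{k\geq2}\Sigma^{2k-1}\widetilde M_k\Big)\times_{\widehat\Omega^\ast[1/p]}\Omega^\ast[1/p].$$
By the same lemma, this is $\Omega^\ast\oplus\bigoplus_{k\geq2}\Sigma^{2k-1}\widetilde M_k$.

For general $A$, the torsion of $\THH_\ast(A\otimes\Z_{(p)})$ is the $p$-primary torsion of $\THH_\ast(A)$. So the maps just constructed on the modules $(\widetilde M_k)_{(p)}$ assemble to maps $\Sigma^{2k-1}\widetilde M_k\to\THH_\ast(A)$. Together with $\Omega^\ast\to\THH_\ast(A)$, they give a map which is a ring isomorphism after localization at each $p$.
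\end{proof}

\begin{corollary}
In the situation of Theorem \ref{ThmGlobal}, the map $\THH_m(\Z)\otimes A\to\THH_m(A)$ is injective, and its cokernel is $\pi_{m-1}\Ram^\Sph(A/\Z)$.
\end{corollary}

\begin{proof}
The map $A/k\to\omega^0/kA$ is injective. Now use the long exact sequence.
\end{proof}

\noindent For a ring of integers, this cokernel is $\mathfrak{D}^{-1}/A$ in every odd degree, as in \cite{Berman}. In higher dimensions, forms of positive degree contribute as well.

\begin{example}
Let $A=\Z[x,y]/(xy-p)$, so that $\theta=y\,dx+x\,dy$. Then $\omega^0=A$ and $\omega^1=A\,dx/x$, while $\Omega^1=(x,y)\,dx/x$ and $\Omega^2=A/(x,y)$. Therefore
$$\THH_m(A)\cong\begin{cases}A&\text{if }m=0,\\ (x,y)&\text{if }m=1,\\ A/kA&\text{if }m=2k-1\geq3,\\ A/k(x,y)&\text{if }m=2k\geq2.\end{cases}$$
\end{example}

\begin{thebibliography}{99}
\bibitem{Barlet} D. Barlet, \emph{Le faisceau $\omega_X^\bullet$ sur un espace analytique $X$ de dimension pure}, Lecture Notes in Math. 670, Springer, 1978.
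\bibitem{Berman} J. D. Berman, \emph{Ramification and descent in homotopy theory and derived algebraic geometry}, arXiv:2112.14568.
\bibitem{BL} B. Bhatt and J. Lurie, \emph{Absolute prismatic cohomology}, arXiv:2201.06120.
\bibitem{BMS} B. Bhatt, M. Morrow and P. Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 129 (2019).
\bibitem{Bok} M. B\"okstedt, \emph{The topological Hochschild homology of $\Z$ and $\Z/p$}, preprint, Bielefeld, 1985.
\bibitem{Gabber} O. Gabber, \emph{Notes on some $t$-structures}, in Geometric aspects of Dwork theory, de Gruyter, 2004.
\bibitem{GG} J. A. Guccione and J. J. Guccione, \emph{Hochschild homology of complete intersections}, J. Pure Appl. Algebra 74 (1991).
\bibitem{Hes} L. Hesselholt, \emph{On the $p$-typical curves in Quillen's $K$-theory}, Acta Math. 177 (1996).
\bibitem{KS} K. Kato and T. Saito, \emph{On the conductor formula of Bloch}, Publ. Math. IH\'ES 100 (2004).
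\bibitem{KN} A. Krause and T. Nikolaus, \emph{B\"okstedt periodicity and quotients of DVRs}, arXiv:1907.03477.
\bibitem{LL} M. Larsen and A. Lindenstrauss, \emph{Topological Hochschild homology and the condition of Hochschild--Kostant--Rosenberg}, Comm. Algebra 29 (2001).
\bibitem{LM} A. Lindenstrauss and I. Madsen, \emph{Topological Hochschild homology of number rings}, Trans. Amer. Math. Soc. 352 (2000).
\bibitem{Ell} J. Lurie, \emph{Elliptic cohomology II: Orientations}, preprint, 2018.
\bibitem{Mao} Z. Mao, \emph{Perfectoid rings as Thom spectra}, arXiv:2003.08697.
\bibitem{Mathew} A. Mathew, \emph{THH and base-change for Galois extensions of ring spectra}, Algebr. Geom. Topol. 17 (2017).
\bibitem{Morin} B. Morin, \emph{Topological Hochschild homology and Zeta-values}, arXiv:2011.11549.
\bibitem{Quillen} D. Quillen, \emph{On the (co-)homology of commutative rings}, Proc. Sympos. Pure Math. 17, Amer. Math. Soc., 1970.
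\bibitem{Stacks} The Stacks project authors, \emph{The Stacks project}.
\end{thebibliography}

\end{document}
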